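\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\RR}{\mathcal R}
\newcommand{\T}{\mathcal T}
\newcommand{\eqd}{\overset{\mathcal D}{=}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{rk}{Remark}

\title{The monomer-dimer model on locally tree-like graphs.\\ A short proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alberici and Contucci showed that, on random graphs locally convergent to a
Galton-Watson tree, the monomer density has an analytic limit, described by the
unique solution of a distributional equation. We derive their theorem from a
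single deterministic estimate, which holds for all activities at once and follows
from the Cauchy-Schwarz inequality. We also recover their formula for the pressure.
\end{abstract}

\section{Introduction}
In a monomer-dimer configuration some disjoint edges of a finite graph carry a
dimer, and every remaining vertex carries a monomer. The model gives each
configuration a weight equal to the activity $x>0$ raised to the number of monomers.
Its basic observables are the monomer density and the pressure per particle.
Its rigorous theory goes back to Heilmann and Lieb \cite{HL}, who ruled out phase
transitions at positive activity.

Alberici and Contucci \cite{AC} solved the model on random graphs whose local limit
is a unimodular Galton-Watson tree with square-integrable degrees, confirming the
cavity prediction of Zdeborov\'a and M\'ezard \cite{ZM}. For the Erd\H{o}s-R\'enyi
graph of mean degree $c$ the solution is as follows. The equation
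\begin{equation}\label{eq:rde}
X \,\eqd\, \frac{x^2}{x^2+\sum_{i=1}^K X_i}\;,
\end{equation}
in which $K$ is Poisson$(c)$, the $X_i$ are copies of $X$ and all these variables are
independent, determines exactly one law on $[0,1]$. The monomer density tends to
$\E[X]$, which is analytic in $x$, and the pressure per particle tends to
\[
-\,\E\Big[\log\frac Xx\Big]-\frac c2\;\E\Big[\log\Big(1+\frac{X_1X_2}{x^2}\Big)\Big]\;.
\]

The purpose of this paper is to give a short, self-contained proof of the general
result. It rests on one estimate for the probability $\RR_x(G,o)$ that the vertex
$o$ carries a monomer. If the balls of radius $r$ around $o$ in two graphs $G,G'$ are
the same tree, then for every complex activity with $\Re z>0$
\begin{equation}\label{eq:intro}
|\RR_z(G,o)-\RR_z(G',o)|\,\le\,\frac{2\,|z|}{(\Re z)^3\;\ell_r}\;.
\end{equation}
Here $\ell_r$ is the distance from $o$ to generation $r$, when each edge descending
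from a vertex with $k$ sons has length $1/k$. The number $\ell_r$ does not depend on
the activity, and a first moment bound shows that it diverges on the Galton-Watson
tree. The estimate also holds for arbitrary admissible boundary values. Hence it gives
at the same time the limit on the tree, the uniqueness in \eqref{eq:rde}, the limit on
the graphs and the analyticity.

Earlier proofs need several separate arguments. The one in \cite{AC}, condensed in the
review \cite{ACM}, builds even and odd limits by correlation inequalities, shows by
contraction that they agree for large $x$, and reaches all $x>0$ by Montel's theorem and
analytic continuation. Bordenave, Lelarge and Salez \cite{BLS} had used such a
continuation for bounded degrees. Salez \cite{S} identifies the even and odd limits by
mass transport, which covers all unimodular trees. That argument takes place at real
activity, so analyticity has to be added by normal families. Our proof of the main theorem
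uses no correlation inequality, no even and odd limits, no normal family, no analytic
continuation and no mass transport. From complex analysis it needs only that uniform
limits of analytic functions are analytic.

The estimates closest to \eqref{eq:intro} are those of Sinclair, Srivastava,
\v{S}tefankovi\v{c} and Yin \cite{SSSY} for real activities, and of Bez\'akov\'a, Galanis,
Goldberg and \v{S}tefankovi\v{c} \cite{BGGS} for complex ones. They obtain exponential decay
on graphs of bounded connective constant, by means of a specially designed metric and a
multivariate optimisation in an adapted $\ell^q$ norm. We work with the same variables
and the same half-disc as \cite{BGGS}, and avoid the optimisation by settling for a slower
rate. The ratio $|a-b|/\sqrt{\Re a\,\Re b}$ behind our proof is a function of the
hyperbolic distance. Its use in tree recursions, and its good behaviour under sums, are
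known from spectral theory \cite{FHS,KLW}. In that subject a condition like
$\ell_r\to\infty$ is said to be of Carleman type; see \cite{GS}, which also treats
Galton-Watson trees. The first moment bound is the usual one for branching random walks
\cite{K}. What we contribute is the additive estimate of Lemma \ref{lem:key} and the
observation that it suffices for the whole theorem.

Section 2 contains the definitions and the estimate. Section 3 solves the model on a
Galton-Watson tree. Section 4 proves the main theorem of \cite{AC} (Theorem \ref{th:main})
and the formula for the pressure (Theorem \ref{th:pressure}). Section 5, which is not needed
for these results, bounds the error made by stopping the recursion at finite depth.

\section{Definitions and general properties}
Let $G=(V,E)$ be a finite simple graph. We write $v\sim o$ for adjacent vertices, $G-o$ for
the graph with $o$ removed, and $[G,o]_r$ for the subgraph induced by the vertices within
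distance $r$ of $o$, rooted at $o$. The symbol $\cong$ means isomorphism of rooted graphs,
and $\HH_+:=\{z\in\C:\Re z>0\}$.

\begin{df}
The \emph{partition function} is $Z_G(z):=\sum_D z^{|V|-2|D|}$, where $D$ runs over the sets
of pairwise disjoint edges; it equals $1$ if $V$ is empty. Where $Z_G(z)\neq0$ we set
\[
Q_z(G,o):=\frac{Z_{G-o}(z)}{Z_G(z)}\;,\qquad \RR_z(G,o):=z\,Q_z(G,o)\;.
\]
For $x>0$, $\RR_x(G,o)\in[0,1]$ is the probability of a monomer at $o$. Counting monomers
gives $Z_G'=\sum_{o}Z_{G-o}$, so the \emph{monomer density} is
\[
\varepsilon_G(z):=\frac{z\,Z_G'(z)}{|V|\,Z_G(z)}=\frac1{|V|}\sum_{o\in V}\RR_z(G,o)\;.
\]
\end{df}

Throughout the paper $z\in\HH_+$, $s:=\Re z$, and
\[
U_z:=\{a\in\C:\ \Re a\ge0,\ |a|\le 1/s\}\;.
\]
Notice that $\Re w\ge s$ implies $1/w\in U_z$. We begin with the classical recursion
\cite{HL,BLS}.

\begin{lem}\label{lem:rec}
$Z_G$ has no zeros in $\HH_+$, so $Q_z(G,o)$ is analytic there. Moreover
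\begin{equation}\label{eq:rec}
Q_z(G,o)=\frac1{z+\sum_{v\sim o}Q_z(G-o,v)}\ \in U_z\;.
\end{equation}
\end{lem}

\begin{proof}
The vertex $o$ is either free or paired with one neighbour, whence
$Z_G=z\,Z_{G-o}+\sum_{v\sim o}Z_{G-o-v}$. By induction on $|V|$ we may divide by $Z_{G-o}$,
and $Z_G/Z_{G-o}=z+\sum_{v\sim o}Q_z(G-o,v)$ has real part at least $s$.
\end{proof}

Let now $T$ be a locally finite tree rooted at $o$, and $T(r):=[T,o]_r$. We denote by $k$ the
number of sons of $o$, and by $T_1,\dots,T_k$ the subtrees rooted at these sons.

\begin{df}
Set $S_0(T):=U_z$, $\ell_0(T):=0$ and
\begin{align*}
S_{r+1}(T)&:=\Big\{\frac1{z+\sum_{i=1}^k a_i}\ :\ a_i\in S_r(T_i)\Big\}\subseteq U_z\;,\\
\ell_{r+1}(T)&:=\frac1k+\min_{1\le i\le k}\ell_r(T_i)\qquad(:=\infty\ \text{ if }k=0)\;.
\end{align*}
\end{df}

Thus $S_r(T)$, which depends on $z$, collects the values that the recursion can return at the
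root when it is started from arbitrary points of $U_z$ on generation $r$. The number
$\ell_r(T)$ is the distance described in the Introduction.

\begin{lem}\label{lem:loc}
If $[G,o]_r\cong T(r)$, then $Q_z(G,o)\in S_r(T)$.
\end{lem}

\begin{proof}
For $r=0$ this is Lemma \ref{lem:rec}. If $[G,o]_{r+1}\cong T(r+1)$, the neighbours
$v_1,\dots,v_k$ of $o$ satisfy $[G-o,v_i]_r\cong T_i(r)$, because these balls lie inside
$[G,o]_{r+1}$. Conclude by \eqref{eq:rec} and induction.
\end{proof}

The next lemma is the core of the paper. Together with Lemma \ref{lem:loc} it gives
\eqref{eq:intro}.

\begin{lem}[Influence of the boundary]\label{lem:key}
For all $a,b\in S_r(T)$,
\[
|a-b|\le\frac{2}{s^3\,\ell_r(T)}\;.
\]
\end{lem}

\begin{proof}
Since $\Re a,\,\Re b\le1/s$, it suffices to show, with the convention $\infty\cdot0=0$, that
\begin{equation}\label{eq:ind}
\sqrt{\Re a\;\Re b}\ \ge\ \frac{s^2}{2}\,\ell_r(T)\,|a-b|\qquad\forall\,a,b\in S_r(T)\;.
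\end{equation}
This is trivial for $r=0$. Assume it for $r$, and take two distinct points
$a=1/(z+\sum_i a_i)$ and $b=1/(z+\sum_i b_i)$ of $S_{r+1}(T)$. Then $a_i\ne b_i$ for some $i$,
so $k\ge1$, and $m:=\min_i\ell_r(T_i)$ is finite by \eqref{eq:ind}. The sum
$N:=\sum_i|a_i-b_i|$ satisfies
\[
\frac{|a-b|}{|ab|}=\Big|\frac1a-\frac1b\Big|\ \le\ N\ \le\ \frac{2k}{s}\;.
\]
We use in turn the identity $\Re a=|a|^2\,\Re(1/a)$, the Cauchy-Schwarz inequality, and the
induction hypothesis together with $s\ge s^2N/(2k)$:
\begin{align*}
\frac{\sqrt{\Re a\;\Re b}}{|ab|}
&=\sqrt{\Big(s+\sum_i\Re a_i\Big)\Big(s+\sum_i\Re b_i\Big)}
\ \ge\ s+\sum_i\sqrt{\Re a_i\;\Re b_i}\\
&\ge\ \frac{s^2}{2}\Big(\frac1k+m\Big)N
\ \ge\ \frac{s^2}{2}\,\ell_{r+1}(T)\,\frac{|a-b|}{|ab|}\;.\qedhere
\end{align*}
\end{proof}

\section{The model on Galton-Watson trees}
\begin{df}
Let $P,\rho$ be probability distributions on $\N=\{0,1,\dots\}$, with means
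$\overline P,\overline\rho$. In the \emph{Galton-Watson tree} $\T(P,\rho)$ the numbers of sons
are independent, with law $P$ at the root and $\rho$ elsewhere. We put $\T(\rho):=\T(\rho,\rho)$.
The tree $\T(P,\rho)$ is \emph{unimodular} if $\overline P<\infty$ and
$k\,P_k=\overline P\,\rho_{k-1}$ for all $k\ge1$ (we take $\rho_0=1$ if $\overline P=0$).
In this case $\overline\rho<\infty$ exactly when $P$ has a finite second moment.
\end{df}

Given the degree of the root, the subtrees $\T_i$ of $\T(P,\rho)$ are independent copies of
$\T(\rho)$. From now on $\Delta$ and $K$ have laws $P$ and $\rho$, and they are independent of
the terms of the sums that they delimit.

\begin{lem}\label{lem:div}
If $\overline\rho<\infty$, then $\ell_r(\T(P,\rho))\to\infty$ almost surely.
\end{lem}

\begin{proof}
By dominated convergence there is $\lambda>0$ such that
$\sum_{k\ge1}k\,\rho_k\,e^{-\lambda/k}\le\frac12$. Bounding a maximum by a sum gives
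$e^{-\lambda\ell_{r+1}(T)}\le\sum_{i=1}^k e^{-\lambda/k}\,e^{-\lambda\ell_r(T_i)}$, so by induction
\begin{equation}\label{eq:moment}
\E\big[e^{-\lambda\,\ell_r(\T(\rho))}\big]\le2^{-r}\;.
\end{equation}
The right-hand side is summable, which proves the claim for $\T(\rho)$. For $\T(P,\rho)$, apply
it to the finitely many subtrees $\T_i$.
\end{proof}

\begin{thm}\label{th:tree}
Suppose $\overline\rho<\infty$. Almost surely the limits
\[
X(z):=\lim_{r\to\infty}\RR_z\big([\T(\rho),o]_r,o\big)\;,\qquad
Y(z):=\lim_{r\to\infty}\RR_z\big([\T(P,\rho),o]_r,o\big)
\]
exist for all $z\in\HH_+$, uniformly on compact sets, and are analytic. For every $x>0$ the law
of $X(x)$ is the only solution on $[0,1]$ of \eqref{eq:rde} with $K$ of law $\rho$, and
\begin{equation}\label{eq:Y}
Y(x)\,\eqd\,\frac{x^2}{x^2+\sum_{i=1}^\Delta X_i}\;,
\end{equation}
where the $X_i$ are independent copies of $X(x)$.
\end{thm}

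\begin{proof}
Write $\T=\T(P,\rho)$; the statements on $X$ correspond to $P=\rho$. By Lemma \ref{lem:loc},
$Q_z(\T(r'),o)\in S_r(\T)$ for all $r'\ge r$. By Lemmas \ref{lem:key} and \ref{lem:div}, almost
surely these analytic functions of $z$ form a uniformly Cauchy sequence on every half-plane
$\Re z\ge s_0>0$. Their limit $Y(z)/z$ is therefore analytic. It belongs to $U_z$, and
\begin{equation}\label{eq:star}
\Big|\,a-\frac{Y(z)}z\,\Big|\le\frac2{s^3\,\ell_r(\T)}\qquad\forall\,a\in S_r(\T)\;.
\end{equation}

The partition function factorises over connected components. Hence, if $v_i$ is the root of
$\T_i$, the recursion \eqref{eq:rec} reads
\begin{equation}\label{eq:treerec}
\RR_x(\T(r+1),o)=\frac{x^2}{x^2+\sum_i\RR_x(\T_i(r),v_i)}\;.
\end{equation}
Letting $r\to\infty$ yields \eqref{eq:Y}, and shows that $X(x)\in[0,1]$ solves \eqref{eq:rde}.

Finally let $\nu$ be any solution of \eqref{eq:rde} on $[0,1]$. Attach to the vertices of
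$\T(\rho)$ independent variables $\xi_v$ of law $\nu$. Run the recursion at $z=x$ from the values
$\xi_v/x\in U_x$ on generation $r$, and call $a^{(r)}\in S_r(\T(\rho))$ the result at the root.
Since $\nu$ solves \eqref{eq:rde}, by induction $x\,a^{(r)}$ has law $\nu$ for every $r$. By
\eqref{eq:star}, $x\,a^{(r)}\to X(x)$ almost surely. So $X(x)$ has law $\nu$.
\end{proof}

\section{The model on locally tree-like random graphs}
Let $G_n=(V_n,E_n)$, $n\in\N$, be finite random graphs on a common probability space.

\begin{df}
The sequence $(G_n)$ \emph{converges locally} to $\T=\T(P,\rho)$ if, for every $r$ and every
finite rooted tree $T$, almost surely
\[
\pi_{n,r}(T):=\frac{\#\{v\in V_n:\,[G_n,v]_r\cong T\}}{|V_n|}
\ \xrightarrow[n\to\infty]{}\ \pi_r(T):=\Prob\big(\T(r)\cong T\big)\;.
\]
\end{df}

\begin{thm}\label{th:main}
Let $(G_n)$ converge locally to a unimodular Galton-Watson tree $\T(P,\rho)$, where $P$ has a
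finite second moment. Then almost surely, for all $x>0$,
\[
\varepsilon_{G_n}(x)\ \xrightarrow[n\to\infty]{}\ \E[Y(x)]\;,
\]
where the law of $Y(x)$ is given by \eqref{eq:Y} and by the unique solution on $[0,1]$ of
\eqref{eq:rde}. The limit is analytic in $x>0$. More precisely, $\E[Y(z)]$ is analytic on $\HH_+$,
and almost surely $\varepsilon_{G_n}(z)\to\E[Y(z)]$ uniformly on compact subsets of $\HH_+$,
together with all derivatives.
\end{thm}

\begin{proof}
Up to isomorphism there are countably many finite rooted trees. So almost surely
$\pi_{n,r}(T)\to\pi_r(T)$ for all $r$ and $T$ simultaneously. Fix such a realisation of $(G_n)$.
By dominated convergence, for every $r$,
\[
\eta_{n,r}:=1-\sum_T\min\{\pi_{n,r}(T),\pi_r(T)\}\ \xrightarrow[n\to\infty]{}\ 0\;.
\]
This is the total variation distance between the laws of $\T(r)$ and of $[G_n,v]_r$, for a uniform
vertex $v$. Couple $v$ and $\T$ so that $[G_n,v]_r\cong\T(r)$ with probability $1-\eta_{n,r}$.
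On this event \eqref{eq:star} applies to $a=Q_z(G_n,v)$, by Lemma \ref{lem:loc}. In any case
$|Q_z(G_n,v)-Y(z)/z|\le2/s$, since both points lie in $U_z$. Taking expectations,
\[
\big|\varepsilon_{G_n}(z)-\E[Y(z)]\big|\ \le\
\frac{2|z|}{s}\bigg(\eta_{n,r}+\E\Big[\min\Big\{1,\frac1{s^2\,\ell_r(\T)}\Big\}\Big]\bigg)\;.
\]
Let $n\to\infty$ and then $r\to\infty$. By Lemma \ref{lem:div} the right-hand side tends to $0$,
uniformly on compact subsets of $\HH_+$. The functions $\varepsilon_{G_n}$ are analytic, so their
limit is analytic and the derivatives converge. The law of $Y(x)$ was identified in
Theorem \ref{th:tree}.
\end{proof}

\begin{rk}
Unimodularity served only to turn the hypothesis on $P$ into $\overline\rho<\infty$.
\end{rk}

For the pressure we assume, as in \cite{AC}, that $(G_n)$ is \emph{uniformly sparse}, meaning
that almost surely
\[
\lim_{l\to\infty}\,\limsup_{n\to\infty}\,\frac1{|V_n|}\sum_{v\in V_n}\deg(v)\,\1(\deg(v)\ge l)=0\;.
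\]
We use only the consequence that $\sup_n|E_n|/|V_n|<\infty$ almost surely. The plan of the proof,
differentiating the candidate formula, is that of \cite{AC}. In the variables $X_i/x$ a single
cancellation has to be checked.

\begin{thm}\label{th:pressure}
In the setting of Theorem \ref{th:main}, let $(G_n)$ be uniformly sparse. Then almost surely, for
all $x>0$, $p_n(x):=|V_n|^{-1}\log Z_{G_n}(x)$ converges to
\[
p(x):=\E\Big[\log\Big(x+\sum_{i=1}^\Delta\frac{X_i(x)}x\Big)\Big]
-\frac{\overline P}2\;\E\Big[\log\Big(1+\frac{X_1(x)\,X_2(x)}{x^2}\Big)\Big]\;,
\]
where the $X_i$ are independent copies of the random function $X$. The function $p$ is analytic
in $x>0$.
\end{thm}

\begin{proof}
Put $u_i(z):=X_i(z)/z\in U_z$. Cauchy's estimate on the circle $|z-x|=x/2$ gives
$|u_i'(x)|\le4/x^2$. As $u_i(x)>0$ and $\overline P<\infty$, we may differentiate under the
expectations:
\[
p'(x)=\E\Big[\frac1{x+\sum_{i=1}^\Delta u_i}\Big]
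+\E\Big[\frac{\sum_{i=1}^\Delta u_i'}{x+\sum_{i=1}^\Delta u_i}\Big]
-\overline P\;\E\Big[\frac{u_1'\,u_2}{1+u_1u_2}\Big]\;.
\]
By symmetry, unimodularity and \eqref{eq:rde}, in this order, the middle term equals
\begin{align*}
\sum_{k\ge1}k\,P_k\;\E\Big[\frac{u_1'}{u_1+x+\sum_{i=2}^{k}u_i}\Big]
&=\overline P\;\E\Big[\frac{u_1'}{u_1+x+\sum_{i=2}^{K+1}u_i}\Big]\\
&=\overline P\;\E\Big[\frac{u_1'}{u_1+1/u_2}\Big]\;,
\end{align*}
so it cancels the last one. By \eqref{eq:Y} we are left with $p'(x)=\E[Y(x)]/x$. In particular
$p$ is analytic, and by Theorem \ref{th:main} almost surely $p_n'\to p'$ uniformly on compact
subsets of $(0,\infty)$.

It remains to fix the constant of integration. Let $C:=\sup_n|E_n|/|V_n|$ and $y>0$. Comparing
the configurations with the empty one and with all sets of edges gives
$1\le y^{-|V|}Z_G(y)\le(1+y^{-2})^{|E|}$, hence $|p_n(y)-\log y|\le C/y^2$. Moreover
$|p(y)-\log y|\le\overline P/y^2$, because $0\le X_i(y)\le1$. Therefore
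\[
\limsup_{n\to\infty}|p_n(x)-p(x)|=\limsup_{n\to\infty}|p_n(y)-p(y)|\le\frac{C+\overline P}{y^2}\;,
\]
and we let $y\to\infty$.
\end{proof}

\section{Upper and lower bounds at finite depth}
In the setting of Theorem \ref{th:main}, put $\varepsilon(x):=\E[Y(x)]$ and
$\varepsilon_r(x):=\E[\RR_x(\T(r),o)]$. It was observed in \cite{AC} that these approximations
lie alternately above and below $\varepsilon$. Our estimate adds a bound on the error.

\begin{prop}
For every $x>0$, $\varepsilon_{2r}(x)$ decreases and $\varepsilon_{2r+1}(x)$ increases to
$\varepsilon(x)$. There is a constant $C_P$, depending only on $P$, such that
\[
|\varepsilon_r(x)-\varepsilon(x)|\le\frac{C_P}{r\,x^2}\qquad\forall\,x>0,\ r\ge1\;.
\]
\end{prop}

\begin{proof}
For $r'\ge r$ we have $(-1)^r\big(\RR_x(\T(r),o)-\RR_x(\T(r'),o)\big)\ge0$. This is clear for
$r=0$, and follows by induction because \eqref{eq:treerec} reverses inequalities. The monotonicity
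is a consequence.

By \eqref{eq:star}, $|\varepsilon_r(x)-\varepsilon(x)|\le2x^{-2}\,\E[1/\ell_r(\T)]$. If $\Delta$ is
the degree of the root, the definition of $\ell_r$ gives, for every $t>0$,
\[
\frac1{\ell_r(\T)}\le\frac1t+\Delta\sum_{i=1}^\Delta\1\big(\ell_{r-1}(\T_i)\le t\big)\;.
\]
By \eqref{eq:moment} and Markov's inequality the expectation is at most
$1/t+\E[\Delta^2]\,e^{\lambda t}\,2^{1-r}$. Choose $t=r/(2\lambda)$ and use $\sqrt e<2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} D. Alberici, P. Contucci,
\emph{Solution of the monomer-dimer model on locally tree-like graphs. Rigorous results},
Commun. Math. Phys. 331 (2014), 975--1003; arXiv:1305.0838.

\bibitem{ACM} D. Alberici, P. Contucci, E. Mingione,
\emph{Mean-field monomer-dimer models. A review}, arXiv:1612.09181.

\bibitem{BGGS} I. Bez\'akov\'a, A. Galanis, L. A. Goldberg, D. \v{S}tefankovi\v{c},
\emph{The complexity of approximating the matching polynomial in the complex plane},
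arXiv:1807.04930.

\bibitem{BLS} C. Bordenave, M. Lelarge, J. Salez,
\emph{Matchings on infinite graphs},
Probab. Theory Relat. Fields 157 (2013), 183--208; arXiv:1102.0712.

\bibitem{FHS} R. Froese, D. Hasler, W. Spitzer,
\emph{Transfer matrices, hyperbolic geometry and absolutely continuous spectrum for some discrete
Schr\"odinger operators on graphs}, J. Funct. Anal. 230 (2006), 184--221.

\bibitem{GS} S. Gol\'enia, C. Schumacher,
\emph{The problem of deficiency indices for discrete Schr\"odinger operators on locally finite
graphs}, arXiv:1005.0165.

\bibitem{HL} O. J. Heilmann, E. H. Lieb,
\emph{Theory of monomer-dimer systems}, Commun. Math. Phys. 25 (1972), 190--232.

\bibitem{KLW} M. Keller, D. Lenz, S. Warzel,
\emph{On the spectral theory of trees with finite cone type},
Israel J. Math. 194 (2013), 107--135.

\bibitem{K} J. F. C. Kingman,
\emph{The first birth problem for an age-dependent branching process},
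Ann. Probab. 3 (1975), 790--801.

\bibitem{S} J. Salez,
\emph{The cavity method for counting spanning subgraphs subject to local constraints},
arXiv:1103.3281.

\bibitem{SSSY} A. Sinclair, P. Srivastava, D. \v{S}tefankovi\v{c}, Y. Yin,
\emph{Spatial mixing and the connective constant: optimal bounds},
Probab. Theory Relat. Fields 168 (2017), 153--197; arXiv:1410.2595.

\bibitem{ZM} L. Zdeborov\'a, M. M\'ezard,
\emph{The number of matchings in random graphs}, J. Stat. Mech. (2006), P05003.

\end{thebibliography}
\end{document}
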